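# Minimax rates for errors-in-variables models with arbitrarily dependent measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** A response $y=X_0\beta^*+\epsilon$ is observed together with a corrupted design $X=X_0+W\in\mathbb R^{n\times m}$. The rows of $X_0$ are independent, with a well conditioned covariance of known trace. The columns of $W$ are independent, with an unknown covariance $B$. Rudelson and Zhou estimated a $d$-sparse $\beta^*$ in this model when $B$ has nearly full effective rank. We assume only that $\operatorname{tr}B\le n\tau$, and we determine the minimax rate. If $\|\beta^*\|\le R$, the noise level is $\sigma$, $d\ge2$ and $d\log(em/d)\le c(n\wedge m)$, then the squared $\ell_2$ rate is
$$R^2\ \wedge\ d\log\frac{em}{d}\left[\frac{(1+\tau)(\sigma^2+\tau R^2)}{n}+R^2\Big(\tau^2\wedge\frac{\tau(1+\tau)}{m}\Big)\right].$$
For $n\le m$, arbitrary dependence among the errors is therefore no more costly than independence. For $n\gg m$, it creates an error floor that no sample size removes. An explicit, geometrically convergent iteration attains the rate.

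## 1 Introduction

Data matrices often have dependence along both rows and columns. Rudelson and Zhou [RZ] model this by the Kronecker sum covariance $A\otimes I_n+I_m\otimes B$, which arises in the regression problem
$$y=X_0\beta^*+\epsilon,\qquad X=X_0+W. \tag{1}$$
Here $A$ is the covariance of a row of $X_0$, and $B$ is the covariance of a column of $W$. A single pair $(X,y)$ is observed, and both $A$ and $B$ are unknown.

Their estimators correct $X^\top X$ by subtracting an estimate of $\operatorname{tr}(B)I$. This works when $W^\top W$ concentrates, but strong dependence destroys that concentration. For example, let $W$ be Gaussian and let $B$ have rank one and trace $n\tau$. Then $\|W\beta^*\|^2/n$ is distributed as $\tau\|\beta^*\|^2\chi_1^2$ for every $n$. We show that the problem can nevertheless be solved for every $B$.

### 1.1 The model and the method

As in [RZ], let $X_0=Z_1A^{1/2}$ and $W=B^{1/2}Z_2$. The entries of the $n\times m$ matrices $Z_1,Z_2$ are independent, with mean zero, variance one and $\psi_2$ norm at most $K$. The entries of $\epsilon$ are centered, independent of each other and of $Z_1,Z_2$, and have $\psi_2$ norm at most $\sigma$.

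The estimator uses a sparsity bound $d$, a number $\tau>0$ with $\operatorname{tr}B\le n\tau$, and a bound $\kappa$ on $\|A\|$ and $\|A^{-1}\|$. Put
$$T=1+\tau,\qquad s=d\log(em/d),\qquad N=n\vee m,\qquad n_0=n\wedge m,$$
$$k=\lceil17\kappa^4\rceil d,\qquad \ell=4+\Big\lceil\log\frac{n_0}{T^2s}\Big\rceil,\qquad \mathcal U=\{z\in\mathbb C:\operatorname{Re}z\ge1/\ell,\ |z|\le3\}.$$
Let $L=L(K,\kappa)$ be a large constant. For $z\in\mathcal U$, set $\lambda=z/(LTN)$ and
$$P_z=(I+\lambda XX^\top)^{-1},\qquad Q_z=(I+\lambda X^\top X)^{-1},$$
$$p_z=\operatorname{tr}P_z,\qquad q_z=\frac{\operatorname{tr}Q_z}{m},\qquad \omega_z=\frac{\operatorname{tr}(P_zXX^\top)}{mq_z},\qquad \zeta_z=\frac{zp_zq_z}{n}.$$

The weight $P_z$ damps the directions in which $B$ is large. We will see that $\beta^*$ nearly solves
$$Q_z\big[X^\top(y-X\beta)+\theta_z\beta\big]=0,\qquad\text{where }\theta_z=\operatorname{tr}(P_zB).$$
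The number $\theta_z/p_z$ is unknown. Its natural estimate $\omega_z/p_z-1$ has a bias that depends on the whole spectrum of $A$. However, this bias is close to an analytic function of the observable $\zeta_z$ which vanishes at the origin. We remove it by extrapolating to $\zeta=0$ with the functional
$$\mathcal Lh=\frac1{2\pi i}\oint_{\partial\mathcal U}h_z\,\frac{(1-\zeta_z)^{-\ell}-(1-\zeta_z)^{-2\ell}}{\ell\,\zeta_z^2}\,\frac{d\zeta_z}{dz}\,dz. \tag{2}$$

For $\beta\neq0$, let $\hat\theta(\beta)$ be the point of $[0,n\tau]$ nearest to
$$\vartheta_1(\beta)+p_1\Big(\mathcal L\Big[\frac{\omega_z-\vartheta_z(\beta)}{p_z}\Big]-1\Big),\qquad\text{where }\vartheta_z(\beta)=-\frac{\beta^\top Q_zX^\top(y-X\beta)}{\beta^\top Q_z\beta}. \tag{3}$$
Put $\hat\theta(\beta)=0$ if $\beta=0$ or the integral is undefined. Let $\mathsf H_k$ keep the $k$ entries of largest modulus. The estimator is the iteration
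$$\beta^0=0,\qquad \beta^{j+1}=\mathsf H_k\big(\beta^j+\kappa^{-1}\Phi(\beta^j)\big),\qquad \Phi(\beta)=p_1^{-1}Q_1\big[X^\top(y-X\beta)+\hat\theta(\beta)\beta\big]. \tag{4}$$
After one singular value decomposition of $X$, each step needs matrix-vector products and one scalar integral of an explicit rational function.

### 1.2 Our contributions

Write $\tau_B=\operatorname{tr}(B)/n$, and regard $K,\kappa$ as fixed. The main theorem of [RZ] (Theorem 2 of arXiv:1502.02355) assumes $n\le m$ and
$$\frac{\operatorname{tr}B}{\|B\|}\gtrsim\frac{n}{\log m}\log\frac{m\log m}{n},\qquad \frac{\|B\|_F^2}{\|B\|^2}\ge\log m,\qquad \tau_B=O(1). \tag{5}$$
It bounds the error of a corrected Lasso by a multiple of $(1+\|B\|)(\|\beta^*\|+\sigma)\sqrt{d\log m/n}$. Their Theorem 4 refines this for small $\tau_B$. When $m\ge n^{1+c}$, the first condition in (5) forces $\|B\|\lesssim\tau_B$.

Theorem 1 below removes all three conditions in (5), the restriction $n\le m$, and the dependence on $\|B\|$. It replaces $\log m$ by $\log(em/d)$, and it needs no knowledge of $\sigma$ or $\|\beta^*\|$. Theorem 2 shows that the resulting bound is optimal in $n,m,d,\tau,\sigma$ and $R$ simultaneously.

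### 1.3 Discussion

For errors with independent rows, sparse estimators were developed in [LW1, BRT, DZ], and lower bounds in [LW2, BRT, LiW]. The constants in the lower bound of [BRT] depend on the noise variances. In [LiW] this dependence is explicit. At $R=1$, their lower bound has the factor $T\sigma^2+\tau$ and their upper bound has $T(\sigma^2+\tau)$. We show that the latter is correct when $A$ is unknown. Prewhitening of dependent errors is studied in [QCC], for fixed $m$ and with replicate errors.

Several of our tools have earlier sources.

- The weight $P_1$ is the Lava transform [CHL], used for spectral deconfounding in [CBM].
- Hard thresholding at a level $k>d$ follows [JTK].
- The analytic function describing the bias is Voiculescu's $R$-transform of $A$ [V].
- The functional (2) is a de la Vallée Poussin mean of Taylor polynomials. Removing a bias by extrapolation is in the spirit of [CS].
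- Lemma 9 uses the entropy method for unbounded variables, as in [MP].

## 2 Assumptions and preliminary results

Fix $K,\kappa\ge2$. We make three assumptions.

**(A1)** $|\operatorname{tr}A-m|\le1$.

**(A2)** $\kappa^{-1}I\preceq A\preceq\kappa I$.

**(A3)** $B\succeq0$ and $\operatorname{tr}B\le n\tau$.

Assumption (A1) slightly relaxes the identifiability condition $\operatorname{tr}A=m$ of [RZ].

We use two standard moment bounds. Let $Z$ have independent entries as in Section 1.1. Let $U$ be a fixed real matrix with at most $j$ columns and $\|U\|\le1$, and let $M$ be a fixed complex matrix. For $r\ge1$,
$$\big\|\,\|U^\top(Z^\top MZ-\operatorname{tr}(M)I)U\|\,\big\|_{L^r}\le C\big(\sqrt{j+r}\,\|M\|_F+(j+r)\|M\|\big), \tag{6}$$
$$\big\|\,\|MZU\|\,\big\|_{L^r}\le C\sqrt{j+r}\,\|M\|\qquad\text{if $M$ has at most $j$ rows.} \tag{7}$$
They follow by applying the Hanson–Wright inequality [RV] and Hoeffding's inequality on a $1/4$-net of the sphere. Inequality (7) does not need unit variances.

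Section 3 states the results, and Section 4 states the main lemmas. Sections 5 and 6 prove the theorems. The lemmas are proved in the Appendix.

**Notation.** The symbol $\|\cdot\|$ denotes the Euclidean or operator norm. For $J\subset\{1,\dots,m\}$, the matrix $Y_J$ consists of the columns of $Y$ in $J$, and $\Pi_J$ is the coordinate projection. Put
$$\|v\|_{\rm sp}=\max_{|J|\le3k}\|v_J\|,\qquad \|M\|_{\rm sp}=\max_{|J|\le3k}\|M_{JJ}\|.$$
There are at most $e^{Cs}$ such sets, so a maximum over them costs only a constant factor in $L^{3s}$. We write $|M|=(M^*M)^{1/2}$. Constants $C,c$ depend only on $K,\kappa$. In the proofs they do not depend on $L$ until $L$ is fixed in Section 5.

## 3 Main results

Define
$$\psi(R)^2=s\left[\frac{T(\sigma^2+\tau R^2)}{n}+R^2\Big(\tau^2\wedge\frac{T\tau}{m}\Big)\right].$$

**Theorem 1 (Estimation for arbitrary $B$).** *There are $L,c_0,C>0$, depending only on $K,\kappa$, with the following property. Suppose that (A1)–(A3) hold and $T^2s\le c_0n_0$. Let $\beta^*$ be $d$-sparse and $R=\|\beta^*\|$. Then, with probability at least $1-Cm^{-3}$, the iterates (4) satisfy*
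$$\|\beta^j-\beta^*\|\le e^{-j/(2\kappa^2)}R+\Upsilon\qquad\text{for all }j,$$
*where $\Upsilon\geq0$ is a random variable with*
$$\|\Upsilon\|_{L^r}\le Cr\,\psi(R)\qquad\text{for }2\le r\le3\log m. \tag{8}$$
*If also $n\le m$ and $\|B\|\le n\tau/\log m$, then with probability at least $1-m^{-3}$,*
$$\Upsilon\le C\Big(\sigma\sqrt T+R\sqrt{\tau(T+\|B\|)}\Big)\sqrt{\frac{d\log m}{n}}. \tag{9}$$

**Discussions.** The second condition in (5) implies $\|B\|\le n\tau_B/\log m$. Thus, up to constants depending on $K,\kappa$, inequality (9) recovers the rates of Theorems 2 and 4 of [RZ] at their confidence level. The iterates are $k$-sparse, so $\ell_q$ bounds for $1\le q\le2$ follow with the factor $(2k)^{1/q-1/2}$.

To state optimality, let $\mathcal P$ be the set of all models (1) that satisfy (A1)–(A3) and have a $d$-sparse $\beta^*$ with $\|\beta^*\|\le R$. Define the minimax radius
$$\mathfrak r=\inf\Big\{t:\ \inf_{\hat\beta}\sup_{\mathcal P}\mathbb P\big(\|\hat\beta-\beta^*\|>t\big)\le\tfrac14\Big\}.$$

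**Theorem 2 (The minimax rate).** *Let $d\ge2$ and $s\le c_0n_0/4$. For all $\tau,R>0$ and $\sigma\ge0$,*
$$c\,\big(R\wedge\psi(R)\big)\le\mathfrak r\le C\,\big(R\wedge\psi(R)\big).$$
*The lower bound uses only Gaussian models. For $n\le m$, it holds even if $\operatorname{tr}A=m$ and $B=\tau I$ are known.*

**Discussions.** For $n\le m$ we have $\psi(R)^2\asymp T(\sigma^2+\tau R^2)s/n$, so independent errors are already least favorable. If $n\to\infty$ with $m$ fixed and $\tau\asymp1$, the radius stays of order $R\sqrt{s/m}$. For bounded $\tau$, our proof of this floor uses the slack in (A1).

## 4 Proof of theorems

We collect here the estimates needed for Theorem 1. Put
$$\mu_z=(m|\lambda|)^{-1}\wedge(T+\|B\|),\qquad \bar\mu=\max_{z\in\mathcal U}\mu_z.$$
Note that $(m|\lambda|)^{-1}=LTn/(n_0|z|)$. Choose $c_0$ so small, in terms of $L$, that $\ell T^2s\le n_0/L^3$. Then $m$ is large, $3k\le m/2$, and
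$$\log m\le s,\qquad d\ell\le5s,\qquad T\le\mu_z\le\bar\mu\le\ell\mu_1,\qquad Ts\bar\mu\le n/L^2. \tag{10}$$
Extrapolation will inflate a variance by the factor $\ell$, but only on the $d$ coordinates in the support of $\beta^*$. The inequality $d\ell\le5s$ makes this loss harmless.

Define
$$\Gamma_z=Q_z(X^\top X-\theta_zI),\qquad F_z=Q_z(X^\top W-\theta_zI),\qquad \rho_z=\frac{\omega_z-\theta_z}{p_z}.$$

**Lemma 3.** *There is an event $\mathcal A$ of probability at least $1-Cm^{-3}$ on which, for all $z\in\mathcal U$,*
$$|p_z/n-1|+|q_z-1|\le C|z|/L,\qquad |d\zeta_z/dz|\le2,\qquad |\rho_z|\le CT,\qquad \|I-Q_z\|_{\rm sp}\le C/L.$$

The event $\mathcal A$ is defined in Appendix B. We write $[\![Y]\!]_r=\|Y\mathbf 1_{\mathcal A}\|_{L^r}$.

**Lemma 4 (Extrapolation).** *There is a nonrandom probability measure $\nu$ on $\partial\mathcal U$ such that, on $\mathcal A$, we have $|\mathcal Lh|\le C\int|h|\,d\nu$ and $\mathcal L1=1$. If $H$ is holomorphic near the disc $|\zeta|\le5T$ and bounded by $1$ on it, then $|\mathcal L[H(\zeta_z)]-H(0)|\le s/n_0$ on $\mathcal A$.*

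**Lemma 5 (Sparse eigenvalues).** *For each $z\in\mathcal U$,*
$$[\![\,\|\Gamma_z-nA\|_{\rm sp}+\|F_z\|_{\rm sp}]\!]_{3s}\le Cn/L,\qquad [\![\,\|X^\top P_z\epsilon\|_{\rm sp}]\!]_{3s}\le C\sigma\sqrt{snT}.$$

**Lemma 6 (The stochastic error).** *Fix $z\in\mathcal U$ and a unit vector $b$ with $d'\le d$ nonzero entries. Put $\Xi=\sqrt{n\tau}+\|Wb\|$. Then $F_zb=f+g$, where for $2\le r\le6\log m$ and every fixed real unit vector $u$,*
$$\|u^\top f/\Xi\|_{L^r}\le C\sqrt{r\mu_z},\qquad \big\|\,\|g\|/\Xi\,\big\|_{L^r}\le C\sqrt{d'r\mu_z}.$$

**Lemma 7 (The trace identity).** *For $2\le r\le3\log m$,*
$$[\![\mathcal L\rho-1]\!]_r\le C\big(\sqrt{r\bar\mu\tau/n}+\sqrt L\,Ts/n_0\big).$$

## 5 Proof of Theorem 1

Write $\beta^*=Rb$, where $b$ is a unit vector with support $S$ and $|S|\le d$. Let $\bar\nu$ be $\nu$ plus a unit mass at $z=1$. Define
$$\eta=\frac1n\int\big(\|\Gamma_z-nA\|_{\rm sp}+\|F_z\|_{\rm sp}\big)\,d\bar\nu,\qquad \delta=2\tau\wedge|\mathcal L\rho-1|,$$
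$$\Upsilon_0=\frac Rn\|F_1b\|_{\rm sp}+\frac1n\int\big(R\|(F_zb)_S\|+\|X^\top P_z\epsilon\|_{\rm sp}\big)\,d\bar\nu+R\delta .$$
Lemmas 5 and 7, (10) and Minkowski's inequality give $[\![\eta+\delta]\!]_{3\log m}\le C/L$. By Markov's inequality, the event $\mathcal B=\mathcal A\cap\{\eta+\delta\le eC/L\}$ has probability at least $1-Cm^{-3}$. Steps 1 and 2 take place on $\mathcal B$.

**Step 1: the vector field.** Let $\beta$ be $k$-sparse and $h=\beta-\beta^*$. We claim that
$$\|\Phi(\beta)+Ah\|_{\rm sp}\le (C/L)\|h\|+C\Upsilon_0. \tag{11}$$
Since $y-X\beta=\epsilon-W\beta^*-Xh$ and $Q_zX^\top=X^\top P_z$,
$$\xi_z:=Q_z\big[X^\top(y-X\beta)+\theta_z\beta\big]=X^\top P_z\epsilon-F_z\beta^*-\Gamma_zh.$$
Thus $\xi_1/p_1$ satisfies the bound claimed for $\Phi(\beta)$. It remains to bound
$$\Phi(\beta)-\xi_1/p_1=p_1^{-1}(\hat\theta(\beta)-\theta_1)Q_1\beta,$$
and we may assume $\beta\ne0$.

Put $\alpha_z=\beta^\top\xi_z/(p_z\beta^\top Q_z\beta)$. Then $\vartheta_z(\beta)=\theta_z-p_z\alpha_z$, so the number in (3) equals $\theta_1+p_1(\mathcal L\alpha-\alpha_1+\mathcal L\rho-1)$. As $\theta_1\in[0,n\tau]$ and $p_1\ge n/2$,
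$$p_1^{-1}|\hat\theta(\beta)-\theta_1|\le|\mathcal L\alpha-\alpha_1|+\delta. \tag{12}$$

Let $u=\beta/\|\beta\|$. We have $R\|u_{S^c}\|\le(\|\beta\|+\|h\|)\|u_{S^c}\|\le2\|h\|$, and hence
$$|u^\top F_z\beta^*|\le R\|(F_zb)_S\|+2\|F_z\|_{\rm sp}\|h\|.$$
By Lemma 3, $p_zu^\top Q_zu=n(1+O(1/L))$. Therefore
$$\big|\,\|\beta\|\alpha_z+u^\top Ah\big|\le\frac Cn\Big[\Big(\frac nL+\|\Gamma_z-nA\|_{\rm sp}+\|F_z\|_{\rm sp}\Big)\|h\|+R\|(F_zb)_S\|+\|X^\top P_z\epsilon\|_{\rm sp}\Big].$$
Since $\mathcal L1=1$, the term $u^\top Ah$ cancels in $\mathcal L\alpha-\alpha_1$. Lemma 4 gives
$$\|\beta\|\,|\mathcal L\alpha-\alpha_1|\le(C/L)\|h\|+C\Upsilon_0.$$
Also $\|\beta\|\delta\le R\delta+(C/L)\|h\|$. Together with (12) and $\|Q_1\|\le1$, this proves (11).

**Step 2: contraction.** Put $a=\kappa^{-2}$. Fix $L$ large enough for the lemmas, and so that the coefficient of $\|h\|$ in (11) is at most $a/4$.

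Let $v=\beta+\kappa^{-1}\Phi(\beta)$. Let $J_0$ index its $k$ largest entries, and put $J=J_0\cup S$. Each entry of $v$ in $S\setminus J_0$ is no larger in modulus than each entry in $J_0\setminus S$. Hence
$$\|v_{S\setminus J_0}\|^2\le\frac d{k-d}\|v_{J_0\setminus S}\|^2\le\frac{a^2}{16}\|(v-\beta^*)_J\|^2.$$
Using $\|I-A/\kappa\|\le1-a$ and (11), we obtain
$$\|\mathsf H_k(v)-\beta^*\|\le\Big(1+\frac a4\Big)\Big[\Big(1-\frac{3a}4\Big)\|h\|+C\Upsilon_0\Big]\le e^{-a/2}\|h\|+C\Upsilon_0.$$
Iteration gives the first assertion, with $\Upsilon=C\Upsilon_0\mathbf 1_{\mathcal A}$.

**Step 3: moments.** Let $r'=2r\vee\log(em/d)$. Hölder's inequality gives
$$\|f\|_{\rm sp}\le\sqrt{3k}\,\Big(\frac1{3k}\sum_j|f_j|^{r'}\Big)^{1/r'},$$
and $(m/3k)^{1/r'}\le e$. Thus Lemma 6 yields
$$\big\|\,\|F_1b\|_{\rm sp}/\Xi\,\big\|_{L^{2r}}\le C\sqrt{(s+dr)\mu_1},\qquad \big\|\,\|(F_zb)_S\|/\Xi\,\big\|_{L^{2r}}\le C\sqrt{dr\bar\mu}.$$
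By (6), $\|\Xi\|_{L^{2r}}^2\le C(n\tau+r\|B\|)$. By Lemma 7,
$$[\![\delta]\!]_r\le C\sqrt{r\bar\mu\tau/n}+C(\tau\wedge Ts/n_0).$$
Since $\|B\|\le n\tau$, both $s\mu_1\tau/n$ and $(\tau\wedge Ts/n_0)^2$ are at most $Cs\,[\,T\tau/n+(\tau^2\wedge T\tau/m)\,]$. Combining these bounds with Lemma 5 gives
$$\|\Upsilon\|_{L^r}\le C\sqrt{1+\frac{r\|B\|}{n\tau}}\ \Big(\psi(R)+R\sqrt{\frac{dr\bar\mu\tau}{n}}\Big).$$
The inequalities $\|B\|\le n\tau$ and $d\bar\mu\le5s\mu_1$ give (8). For (9), use $\bar\mu\le T+\|B\|$ and Markov's inequality with $r=3\log m$. ∎

## 6 Proof of Theorem 2

**Upper bound.** The estimator $0$ gives $\mathfrak r\le R$. If $T^2s\le c_0n_0$, then Theorem 1 and Chebyshev's inequality give $\mathfrak r\le C\psi(R)$. Otherwise $T>2$, and $\psi(R)^2\ge R^2sT\tau/n_0\ge c_0R^2/2$.

**Lower bound.** By the Varshamov–Gilbert lemma [M, Lemma 4.10], there is a set $\mathcal V$ of $(d-1)$-sparse unit vectors orthogonal to $e_1$, with pairwise distances at least $1/2$ and $\log|\mathcal V|\ge cs$. For $0<\delta\le1/4$ and $v\in\mathcal V$, put
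$$b=\sqrt{1-\delta^2}\,e_1+\delta v,\qquad \beta^*=Rb.$$
All variables will be Gaussian, with $\epsilon_i\sim\mathcal N(0,\sigma^2/4)$.

Suppose the law of the data under each $v$ is within Kullback–Leibler divergence $1+C\delta^2/a$ of a common law. Take $\delta^2=c(1\wedge as)$. Since $s\ge\log m$ is large, Fano's inequality shows that every estimator errs by at least $R\delta/4$ with average probability at least $2/3$. We verify this hypothesis for
$$a=\frac{T\sigma^2}{nR^2},\qquad a=\frac{T\tau}n,\qquad a=\tau^2\wedge\frac\tau m,\qquad a=\frac{\tau^2}m\ \ (\text{if }\tau\ge40).$$
The last two constructions use random parameters and lose at most $1/10$ in probability. This suffices, because $\psi(R)^2\le CR^2s\max a$. For $n\le m$, only the first two are needed.

*(i) Fixed $A$.* This is the usual construction [LW2, BRT, LiW], needed only if $\sigma>0$. Let $A=I$ and $B=\tau I$. The law of $X$ does not depend on $v$. Given $X$, the $y_i$ are independent normal variables with means $(X\beta^*)_i/T$ and variance $\sigma^2/4+\tau R^2/T$. The divergence from the model with $b=e_1$ is at most $4nR^2\delta^2/(T\sigma^2)$.

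In the remaining constructions, $A=e_1e_1^\top+A_0$ with $A_0\succeq0$ and $A_0b=0$. A row of $X_0$ is then $ge_1+x'$, where $g\sim\mathcal N(0,1)$ and $x'\sim\mathcal N(0,A_0)$ are independent. The response is $R\sqrt{1-\delta^2}\,g+\epsilon_i$. If the rows of $W$ are i.i.d. $\mathcal N(0,\Sigma_W)$, the data can therefore be simulated, without knowing $v$, from $n$ samples of $\mathcal N(0,\Sigma)$, where $\Sigma=A_0+\Sigma_W$. The matrix $e_1e_1^\top-bb^\top$ has nonzero eigenvalues $\pm\delta$. So the choice $A_0=I-bb^\top$ gives $\operatorname{tr}A=m$ and (A2).

*(ii) Varying $A$.* Take $A_0=I-bb^\top$ and $B=\tau I$. Then $\Sigma=TI-bb^\top$ has the same determinant as $\Sigma'=TI-e_1e_1^\top$. The divergence for $n$ samples is
$$\frac n2\operatorname{tr}\big(\Sigma'^{-1}(\Sigma-\Sigma')\big)=\frac{n\delta^2}{2T\tau}.$$

For (iii) and (iv), take $B=\alpha HH^\top$, where $H$ is a standard Gaussian $n\times k_1$ matrix and $\alpha k_1\le\tau/20$. Then (A3) holds with probability at least $0.95$. In law, $W=\sqrt\alpha HG_1$ with $G_1$ a standard Gaussian $k_1\times m$ matrix. Given $G_1$, the rows of $W$ are i.i.d. with $\Sigma_W=\alpha G_1^\top G_1$. It thus suffices to bound the divergence for the law of the random matrix $\Sigma$.

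*(iii) The floor for bounded $\tau$.* Let $k_0=\lceil C_1(m\vee\tau^{-1})\rceil$ with $C_1$ large, $\alpha=1/k_0$, and $k_1=\lfloor\tau k_0/20\rfloor\ge4$. Let $A_0=\alpha G_0^\top G_0$, where $G_0$ has $k_0$ independent rows with law $\mathcal N(0,I-bb^\top)$. By Chebyshev's inequality and (6), conditions (A1) and (A2) hold with probability at least $0.95$.

Stack $G_0$ on $G_1$, and use an orthonormal basis of $\mathbb R^m$ that starts with $b$. All columns but the first are standard Gaussian. By rotation invariance, the law of $V=k_0\Sigma$ given $b^\top Vb$ is the same as for a standard Wishart matrix with $k_0+k_1$ degrees of freedom. The variable $b^\top Vb$ itself is $\chi^2_{k_1}$ instead of $\chi^2_{k_0+k_1}$. So the density of $V$ with respect to this Wishart law is $(b^\top Vb)^{-k_0/2}$ times a constant independent of $b$. The divergence from the case $b=e_1$ is
$$\frac{k_0}2\,\mathbb E\log\frac{e_1^\top Ve_1}{b^\top Vb}=\frac{k_0}2\,\mathbb E\log\Big(1+\delta^2\frac{\chi^2_{k_0}}{\chi^2_{k_1}}\Big)\le\frac{k_0^2\delta^2}{2(k_1-2)}\le C\delta^2\Big(\frac m\tau\vee\frac1{\tau^2}\Big),$$
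where the two $\chi^2$ variables are independent.

*(iv) The floor for $\tau\ge40$.* Let $A_0=I-bb^\top$, $k_1=\lceil C_1m\rceil$, $\alpha=\tau/(20k_1)$ and $V=G_1^\top G_1$. Observing $\Sigma$ is equivalent to observing $V+E$, where $E=(e_1e_1^\top-bb^\top)/\alpha$.

Condition on $V\succeq k_1I/4$, an event of probability at least $0.95$. The two nonzero eigenvalues of $V^{-1}E$ then have modulus at most $80\delta/\tau\le1/2$. The Wishart density is proportional to $(\det V)^{(k_1-m-1)/2}e^{-\operatorname{tr}V/2}$, and $\operatorname{tr}E=0$. The divergence of $V+E$ from the unconditioned Wishart law is therefore at most
$$1-\frac{k_1-m-1}2\,\mathbb E\log\det(I+V^{-1}E)\le1+k_1(80\delta/\tau)^2.$$
Here we used $\log(1+x)\ge x-x^2$ for $|x|\le1/2$. The linear term vanishes because $\mathbb EV^{-1}$ is a multiple of $I$. ∎

## 7 Conclusion

A bound on the average variance of the measurement errors suffices for sparse regression in the Kronecker sum model, and Theorem 2 gives the exact order of the error under that bound.

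Our constants depend on $\kappa$. By contrast, [RZ] track the eigenvalues of $A$ explicitly, and their conic estimator needs only a restricted eigenvalue condition. Like their Lasso, our estimator takes $d$ as an input. We do not address adaptation to $d$, the optimal dependence on $\kappa$, or the best rate for an individual spectrum of $B$.

## Appendix A. Some auxiliary results

We omit the subscript $z$ when it is fixed. For a real matrix $Y$, put $P(Y)=(I+\lambda YY^\top)^{-1}$ and $Q(Y)=(I+\lambda Y^\top Y)^{-1}$. Since $\operatorname{Re}\lambda>0$, the matrices $P(Y)$, $Q(Y)$ and $I-Q(Y)=\lambda Y^\top P(Y)Y$ have norm at most one, and
$$|P(Y)|\preceq\sqrt2\,(I+|\lambda|YY^\top)^{-1}.$$
For normal $M$ and real $U,V$, we use $\|U^\top MV\|\le\||M|^{1/2}U\|\,\||M|^{1/2}V\|$.

Put $P^J=P(X_{J^c})$ and $\theta^J=\operatorname{tr}(P^JB)$. If $Y_{J^c}=X_{J^c}$, the resolvent identity gives
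$$Y^\top P(Y)=\big[I-(I-Q(Y))\Pi_J\big]Y^\top P^J,\qquad Y_J^\top P^J=(I+\lambda Y_J^\top P^JY_J)\,Y_J^\top P(Y). \tag{13}$$

### A.1 The weights damp $B$

**Lemma 8.** *Let $\Omega\ge1$ be the least number such that*
$$\|X_0\|^2\le\Omega N,\qquad \|W\|_F^2\le\Omega mn\tau,\qquad XX^\top\preceq\Omega(TNI+mB),$$
$$mB\preceq\Omega\,(TNI+X_{J^c}X_{J^c}^\top)\quad\text{for all }|J|\le3k. \tag{14}$$
*Then $\mathbb P(\Omega>C)\le Ce^{-cm}$, and $\|\Omega\|_{L^r}\le C$ for $r\le100\log m$.*

*Proof.* The first three inequalities hold with a factor bounded in $L^m$. The second follows from Hanson–Wright. For the first and third, use (6) with $U=I_m$, taking $M=I$ and $M=B(TNI+mB)^{-1}$. The latter matrix has trace at most $1$ and norm at most $1/m$.

For (14), let $\mathcal F$ be the span of the eigenvectors of $B$ with eigenvalue above $C_2n\tau/m$, where $C_2$ is large. Then $\dim\mathcal F\le m/C_2$. Write $B^{1/2}x=x_1+x_2$ with $x_1\in\mathcal F$ and $x_2\perp\mathcal F$.

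Apply (6) to $Z_2^\top$, with $M=\Pi_{J^c}$, $U$ an isometry onto $\mathcal F$, and $r=m/C_2$. Apply it also to $Z_2$, with $M$ the part of $B$ on $\mathcal F^\perp$, $U=I_m$, and $r=m$. After a union bound over $J$, with probability at least $1-Ce^{-cm}$,
$$\|(Z_2)_{J^c}^\top x_1\|\ge\tfrac12\sqrt m\,\|x_1\|,\qquad \|Z_2^\top x_2\|\le C\sqrt{n\tau}\,\|x\|\qquad\text{for all }x,J.$$
It follows that
$$\tfrac12\sqrt m\,\|x_1\|\le\|X_{J^c}^\top x\|+(\|X_0\|+C\sqrt{n\tau})\|x\|.$$
As $m\|x_2\|^2\le C_2n\tau\|x\|^2$, this proves (14) with a constant factor, with the stated probability. Finally, (14) always holds with the factor $m$, and $m(Ce^{-cm})^{1/r}\le C$ for $r\le100\log m$. ∎

Put $D=(I+B/\mu)^{-1}$. If $Y$ contains the columns of $X_{J^c}$ for some $|J|\le3k$, then
$$|P(Y)|\preceq C\Omega D. \tag{15}$$
This follows from (14) if $\mu=(m|\lambda|)^{-1}$, and from $D\succeq I/2$ otherwise. The matrix $BD$ has norm at most $\mu$ and trace at most $n\tau$. Hence, with $M=B^{1/2}P(Y)B^{1/2}$,
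$$\|B^{1/2}P(Y)\|^2+\|M\|\le C\Omega\mu,\qquad \|M\|_F^2\le C\Omega\mu n\tau,\qquad |\theta^J-\theta|\le C\Omega\,(|J|\mu\wedge n\tau). \tag{16}$$
For the second bound, the nuclear norm of $M$ is at most $n\tau$. For the third, $P^J-P$ has rank at most $|J|$. Also, for $U$ as in (6),
$$\big\|\,\|D^{1/2}WU\|\,\big\|_{L^r}^2\le C\big(n\tau+(j+r)\mu\big). \tag{17}$$

### A.2 Concentration in $Z_1$

**Lemma 9.** *Let $f$ be a real $C^3$ function of at most $N^2$ independent centered variables with $\psi_2$ norm at most $K$. Put $\varepsilon=N^{-1/2}$. Suppose that, everywhere,*
$$\sum_i\big[(\partial_if)^2+(\partial_i^2f)^2\big]\le1,\qquad |\partial_i^2f|\le\varepsilon,\qquad |\partial_i^3f|\le\varepsilon^2.$$
*Then $\|f-\mathbb Ef\|_{L^r}\le C\sqrt r$ for $1\le r\le N$.*

*Proof.* Let $|t|\le c/\varepsilon$. Fix all variables but one, $\xi$, and call the resulting function $\varphi$. Let $\mathbb E^t$ denote expectation under the law tilted by $e^{t\varphi}$. Let $h=\operatorname{Ent}(e^{t\varphi})/\mathbb Ee^{t\varphi}$ be the relative entropy of this law.

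Put $a=|\varphi'(0)|$ and $b=|\varphi''(0)|+\varepsilon^2$. The remainder $\varphi(x)-\varphi(0)-\varphi'(0)x$ is bounded in modulus by both $\varepsilon x^2$ and $b(x^2+|x|^3)$. By Jensen's inequality,
$$h\le\log\mathbb Ee^{2t(\varphi-\mathbb E\varphi)}\le Ct^2(a^2+b^2).$$
For the second inequality, separate the linear term by Cauchy–Schwarz, and apply $\log\mathbb Ee^{Y-\mathbb EY}\le\mathbb E[Y^2e^{|Y|}]$ to the remainder.

The variational formula for entropy gives $\mathbb E^t\xi^2\le K^2(h+1)$. So the set $\{x:x^2\le2K^2(h+1)\}$ has tilted probability at least $1/2$. Let $x$ lie in this set. If $h\le1$, then $b\le|\varphi''(x)|+C\varepsilon^2$ and $a\le|\varphi'(x)|+Cb$. If $h>1$, then $b\le2\varepsilon$ and $a\le|\varphi'(x)|+C\varepsilon\sqrt h$. In both cases, averaging over $x$ gives
$$h\le Ct^2\big(\mathbb E^t[\varphi'^2+\varphi''^2]+\varepsilon^4+\varepsilon^2h\big).$$
For small $c$, the last term is absorbed on the left.

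Tensorization of entropy now gives $\operatorname{Ent}(e^{tf})\le Ct^2\mathbb Ee^{tf}$. By Herbst's argument, $\log\mathbb Ee^{t(f-\mathbb Ef)}\le Ct^2$ for $|t|\le c\sqrt N$; see [BLM, Chapters 4–6] for both steps. The moment bound follows. ∎

Let $Y=Y_0+Z_1A^{1/2}$ with $Y_0$ fixed, and let $\mathbb E_1$ denote expectation over $Z_1$. With the principal square root, put
$$\mathcal H=\begin{pmatrix}0&Y\\Y^\top&0\end{pmatrix},\qquad G=(I+i\sqrt\lambda\,\mathcal H)^{-1}=\begin{pmatrix}P(Y)&-i\sqrt\lambda\,P(Y)Y\\-i\sqrt\lambda\,Y^\top P(Y)&Q(Y)\end{pmatrix}.$$
Then $\|G\|\le\sqrt2$. Let $\partial_{ij}$ denote the derivative in $(Z_1)_{ij}$, and put $U_{ij}=\partial_{ij}\mathcal H$. This matrix has rank two, and its upper right block is $e_ie_j^\top A^{1/2}$. Thus
$$\sum_{i,j}\|U_{ij}x\|^2\le CN\|x\|^2,\qquad \sum_{i,j}|\operatorname{tr}(U_{ij}V)|^2\le C(n_0\wedge\operatorname{rank}V)\|V\|^2. \tag{18}$$

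**Corollary 10.** *For a fixed matrix $V$ and $r\le N$,*
$$\|\operatorname{tr}(VG)-\mathbb E_1\operatorname{tr}(VG)\|_{L^r}\le C\sqrt{r|\lambda|n_V}\,\|V\|,$$
*where $n_V=1$ if $V$ has rank one, and $n_V=n_0$ in general.*

*Proof.* Let $\|V\|=1$ and $f=\lambda^{-1/2}\operatorname{tr}(VG)$. We have $\partial_{ij}^hG=h!(-i\sqrt\lambda)^hG(U_{ij}G)^h$ and $|\lambda|\le1/N$. Hence
$$\sum|\partial_{ij}f|^2\le Cn_V,\qquad |\partial_{ij}^2f|\le CN^{-1/2},\qquad |\partial_{ij}^3f|\le C/N.$$
In particular, $\sum|\partial^2_{ij}f|^2\le Cn_0$. If $V=xx'^\top$ with unit vectors $x,x'$, then $|\partial_{ij}^2f|\le CN^{-1/2}\|U_{ij}Gx\|$, and this sum is at most $C$ by (18). Apply Lemma 9 to the real and imaginary parts of $f/(C\sqrt{n_V})$. ∎

## Appendix B. Proofs of Lemmas 3, 4 and 5

*Proof of Lemma 3.* Let $\phi(x)=x/(1+x)$, and put
$$D'=\phi\big(L^{-1}(I+mB/(TN))\big),\qquad \bar D=(I+B/\bar\mu)^{-1}.$$
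Then $\|D'\|\le1$ and $\operatorname{tr}D'\le2n/L$. Let $\mathcal A$ be the event that
$$\Omega\le C,\qquad \|X_0^\top X_0-nA\|_{\rm sp}+\|X_0^\top D'X_0\|_{\rm sp}\le Cn/L,\qquad \|W^\top\bar DW\|_{\rm sp}\le CnT.$$
It has the required probability by Lemma 8, (6), (17) and (10), with $r=3s$.

On $\mathcal A$ we have $\|X\|_F^2\le CnmT$. Both $n-p=m(1-q)$ and $z\,dp/dz=-\operatorname{tr}(P(I-P))$ have modulus at most
$$|\lambda|\,\|X\|_F^2\le C|z|n_0/L.$$
This gives the first two claims. The third follows from $|\omega|\le CnT$ and $|\theta|\le n\tau$. Finally, (15) gives
$$\|X^\top|P|X\|_{\rm sp}\le CnT, \tag{19}$$
and the fourth claim follows from $I-Q=\lambda X^\top PX$. ∎

*Proof of Lemma 4.* For large $L$, Lemma 3 gives $|\zeta_z-z|\le|z|^2/10$. Let $z\in\partial\mathcal U$ and $|\xi-z|\le|z|^2/10$. Then $0.7|z|\le|\xi|\le4$. On the circular part of $\partial\mathcal U$, we have $|1-\xi|>1$. On the straight part,
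$$|1-\xi|^2\ge1-2/\ell-0.2|z|^2+0.49|z|^2\ge1-2/\ell.$$
So the kernel in (2) is bounded by $C/(\ell|z|^2)$, whose integral along $\partial\mathcal U$ is at most $C$. Let $\nu$ be the normalization of the measure $|dz|/|z|^2$ on $\partial\mathcal U$.

The same bounds show that the linear homotopy from $z$ to $\zeta_z$ avoids $0$ and $1$. Thus the image of $\partial\mathcal U$ winds once around $1$ and not around $0$. Hence $\mathcal L[H(\zeta_z)]$ is the residue at $1$ of
$$H(\zeta)\,\frac{(1-\zeta)^{-\ell}-(1-\zeta)^{-2\ell}}{\ell\zeta^2}.$$
The residue at $0$ is $-H(0)$. Integration over $|\zeta|=5T$ bounds the sum of the two residues by $(4T)^{-\ell}\le s/n_0$. For $H=1$, let the radius tend to infinity. ∎

*Proof of Lemma 5.* We use the following observation. If the conditional $L^r$ norm of $Y$, given some $\sigma$-field, is at most $a$ on $\mathcal A$, then $[\![Y]\!]_r\le a$.

Fix $|J|\le3k$. By (13),
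$$F_{JJ}=Q_{JJ}(X_J^\top P^JW_J-\theta I),\qquad \Gamma_{JJ}=F_{JJ}+Q_{JJ}X_J^\top P^JX_{0,J}.$$
Condition on $X_0$ and $W_{J^c}$, which fixes $P^J$. Then (6), (7), (16) and (10) give
$$[\![\,\|X_{0,J}^\top P^JW_J\|+\|W_J^\top P^JW_J-\theta I\|\,]\!]_{3s}\le C\big(\sqrt{s\mu nT}+s\mu\big)\le Cn/L.$$
Since $\phi$ is operator monotone, on $\mathcal A$ we have $|I-P^J|\preceq\sqrt2\,\phi(|\lambda|XX^\top)\preceq CD'$. Therefore
$$\|X_{0,J}^\top P^JX_{0,J}-nA_{JJ}\|\le Cn/L.$$
Use $\|I-Q_{JJ}\|\le C/L$ and take the maximum over $J$ to get the first claim.

For the second, condition on $X$ and apply (7). By (19), $\|PX_J\|^2\le CnT$ on $\mathcal A$. ∎

## Appendix C. Proof of Lemma 6

Let $S$ be the support of $b$. Put
$$v=Wb,\qquad \tilde W=W\Pi_{S^c},\qquad Y=X_0+\tilde W,\qquad \tilde P=P(Y),\qquad f=Y^\top\tilde Pv.$$
In Steps 1 and 2 we allow $r\le12\log m$. Powers of $\Omega$ are removed by Hölder's inequality and Lemma 8.

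**Step 1: terms quadratic in $W$.** We claim that, for a fixed unit vector $u$ and $j\in S$,
$$\|u^\top\tilde W^\top\tilde Pv/\Xi\|_{L^r}+\|(W_j^\top P^Sv-\theta^Sb_j)/\Xi\|_{L^r}\le C\sqrt{r\mu}. \tag{20}$$
Suppose first that $n\tau\le r\mu$. By (15), the two ratios have modulus at most
$$C\sqrt\Omega\,\|D^{1/2}\tilde Wu\|\qquad\text{and}\qquad C\sqrt\Omega\,\|D^{1/2}W_j\|+\sqrt{n\tau}.$$
Then (17) gives (20).

Suppose next that $n\tau>r\mu$, and condition on $X_0$ and $\tilde W$. By (7), (6), (15) and (16), the two numerators have conditional $L^r$ norms at most
$$C\Omega\sqrt{r\mu}\,\|D^{1/2}\tilde Wu\|\qquad\text{and}\qquad C\Omega\sqrt{r\mu n\tau}.$$
Now use (17) and $\Xi\ge\sqrt{n\tau}$.

**Step 2: the vector $f$.** Condition on $W$, and let $G$ be the matrix of Section A.2 for this $Y$. Put $\bar v=(v,0)\in\mathbb R^{n+m}$. Corollary 10 with a rank one $V$ shows that $u^\top f-\mathbb E_1u^\top f$ has conditional $L^r$ norm at most $C\sqrt r\,\|v\|$.

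To bound the mean, write
$$u^\top X_0^\top\tilde Pv=\sum_{i,j}c_j(Z_1)_{ij}(\tilde Pv)_i,\qquad c=A^{1/2}u.$$
Fix $i,j$, and regard $(\tilde Pv)_i$ as a function $\gamma$ of the single entry $\xi=(Z_1)_{ij}$. Let $G(x)$ be $G$ with $\xi$ replaced by $x$. Since $G(x)=G-i\sqrt\lambda(x-\xi)G(x)U_{ij}G$, for $|x|\le|\xi|$ we have
$$|\gamma''(x)|\le C|\lambda|\,\|U_{ij}G(x)\bar v\|\le C|\lambda|(1+|\xi|)\,\|U_{ij}G\bar v\|.$$
Expand $\gamma$ and $\gamma'$ at $0$, and use $\mathbb E\xi=0$ and $\mathbb E\xi^2=1$. This gives
$$|\mathbb E_1[\xi\gamma(\xi)]-\mathbb E_1\gamma'(\xi)|\le C|\lambda|\,\big(\mathbb E_1\|U_{ij}G\bar v\|^2\big)^{1/2}.$$
By Cauchy–Schwarz and (18), these errors, weighted by $|c_j|$, sum to at most $C|\lambda|\sqrt{nN}\,\|v\|\le C\|v\|$. Direct differentiation gives
$$\sum_{i,j}c_j\,\partial_{ij}(\tilde Pv)_i=-\lambda\operatorname{tr}(\tilde P)\,u^\top Af-\lambda\,u^\top AY^\top\tilde P^2v.$$
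The last term is $O(\|v\|)$, since $\|Y^\top\tilde P\|\le C|\lambda|^{-1/2}$. Therefore
$$|\mathbb E_1u^\top f|\le\mathbb E_1|u^\top\tilde W^\top\tilde Pv|+n|\lambda|\,\mathbb E_1|u^\top Af|+C\|v\|.$$

Let $\mathfrak m=\sup_{\|u\|=1}\|u^\top f/\Xi\|_{L^r}$, which is finite. By (20) and Jensen's inequality,
$$\mathfrak m\le C\sqrt{r\mu}+\kappa n|\lambda|\,\mathfrak m.$$
As $\kappa n|\lambda|\le3\kappa/L\le1/2$, this proves the bound on $f$.

**Step 3: the remainder.** Put $\chi=Y^\top P^Sv$ and $\chi'=\Pi_SW^\top P^Sv-\theta b$. By (13),
$$Fb=\big[I-(I-Q)\Pi_S\big](\chi+\chi'),\qquad f=\big[I-(I-Q(Y))\Pi_S\big]\chi.$$
So $g=Fb-f$ satisfies $\|g\|\le2\|\chi'\|+2\|\chi_S\|$.

The second identity in (13) gives $\|\chi_S\|\le2\Omega\|f_S\|$, which Step 2 controls coordinatewise. The $d'$ coordinates of $\chi'$ in $S$ are controlled by (20), up to a vector of norm $|\theta^S-\theta|$. By (16), this norm is at most $C\Omega\sqrt{d'\mu}\,\Xi$. The bound on $g$ follows. ∎

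## Appendix D. Proof of Lemma 7

**Step 1: an analytic function.** For complex $a,x$, define
$$\varphi_a(x)=x+\frac1m\operatorname{tr}\frac{A-x}{1+a(A-x)}=\frac{\operatorname{tr}A}m-\frac am\operatorname{tr}\frac{(A-x)^2}{1+a(A-x)}.$$
Let $M_0\ge2\kappa$ and $|a|\le1/(20M_0)$. On the disc $|x|\le M_0$ we have $\|a(A-x)\|\le1/10$. So $\varphi_a$ maps this disc into itself, and $|\varphi_a'|\le1/4$ there.

Its fixed point $\mathcal R(a)$ does not depend on the admissible $M_0$. Taking $M_0=2\kappa$, we see that $\mathcal R$ is holomorphic and bounded by $2\kappa$ for $|a|<1/(40\kappa)$, and that $\mathcal R(0)=\operatorname{tr}(A)/m$.

Now take $a=\lambda pq=n\zeta_z/(LTN)$. On $\mathcal A$ we have $|a|\le4/(LT)$ and $|\rho|\le CT$. For large $L$, contraction with $M_0=CT$ gives
$$|\rho-\mathcal R(a)|\le\tfrac43|\varphi_a(\rho)-\rho|. \tag{21}$$

**Step 2: an identity.** For a matrix $M$, put
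$$\Delta(M)=\operatorname{tr}\big(MQ(X^\top X-\theta I-pA)\big)=\lambda^{-1}\operatorname{tr}(M-MQ)-\theta\operatorname{tr}(MQ)-p\operatorname{tr}(MQA).$$
Let $\mathcal M=(I+a(A-\rho))^{-1}$. Since $\lambda\omega=(1-q)/q$, we have $(1+\lambda\theta)I+\lambda pA=q^{-1}\mathcal M^{-1}$. Therefore
$$\lambda\Delta(\mathcal M)=\operatorname{tr}\mathcal M-\frac{\operatorname{tr}Q}{q}=\operatorname{tr}\mathcal M-m=-am\,(\varphi_a(\rho)-\rho).$$
Expand $\mathcal M=\sum_{j\ge0}(-a)^jA^j/(1-a\rho)^{j+1}$. With (21), this gives, on $\mathcal A$,
$$|\rho-\mathcal R(a)|\le\frac C{nm}\sum_{j\ge0}2^{-j}\big|\Delta\big((A/\kappa)^j\big)\big|. \tag{22}$$

**Step 3: a bound on $\Delta$.** Fix a real symmetric $M$ with $\|M\|\le1$. Write
$$\Delta=(\Delta-\mathbb E_1\Delta)+\mathbb E_1\operatorname{tr}(MF)+\mathbb E_1\Delta_0,\qquad \Delta_0=\operatorname{tr}(MQX^\top X_0)-p\operatorname{tr}(MQA).$$
We bound the three terms in turn.

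For the first term, condition on $W$. By Corollary 10, each of $\operatorname{tr}(MQ)$, $\operatorname{tr}(MQA)$ and $p$ fluctuates in $L^r$ by at most $C\sqrt{r|\lambda|n_0}\le C\sqrt r$. Decomposing $B$ into rank one terms, we see that $\theta$ fluctuates by at most $Cn\tau\sqrt{r|\lambda|}\le C\sqrt{rn\tau}$. These four quantities are bounded in modulus by $m$, $\kappa m$, $n$ and $n\tau$. As $|\lambda|^{-1}\le\ell LTN$,
$$\|\Delta-\mathbb E_1\Delta\|_{L^r}\le C\big(\sqrt{r\ell LTnm}+m\sqrt{rn\tau}+TN\sqrt r\big).$$

For the second term, write $\operatorname{tr}(MF)=\sum_j(Me_j)^\top Fe_j$ and apply Lemma 6 with $b=e_j$. The corresponding variables $\Xi_j$ satisfy $\sum_j\Xi_j^2\le C\Omega mn\tau$. Cauchy–Schwarz gives
$$\|\operatorname{tr}(MF)\|_{L^r}\le Cm\sqrt{r\mu n\tau}.$$

For the third term, let $x_i,w_i\in\mathbb R^m$ be the rows of $X_0,W$, and put $\bar x_i=x_i+w_i$. Let $Q^{(i)}$ be $Q$ with row $i$ of $X$ deleted. Then
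$$Q\bar x_i=P_{ii}Q^{(i)}\bar x_i,\qquad P_{ii}=\big(1+\lambda\bar x_i^\top Q^{(i)}\bar x_i\big)^{-1}.$$
Since $Q-Q^{(i)}$ has rank at most one,
$$\Delta_0=\sum_iP_{ii}\delta_i+O(n),\qquad \delta_i=x_i^\top MQ^{(i)}\bar x_i-\operatorname{tr}(MQ^{(i)}A).$$
Condition on everything except $x_i$. Then $\delta_i$ is centered. Both $\delta_i$ and $\bar x_i^\top Q^{(i)}\bar x_i$ have variance at most $C(m+\|w_i\|^2)$. The number $\lambda\bar x_i^\top Q^{(i)}\bar x_i$ lies in the right half-plane, where $t\mapsto1/(1+t)$ is 1-Lipschitz. So the conditional mean of $P_{ii}\delta_i$ has modulus at most $C|\lambda|(m+\|w_i\|^2)$. Summing over $i$ gives $|\mathbb E_1\Delta_0|\le C\Omega n$.

Since $r\le3s$ and $\ell\le5s$, the three bounds give
$$\frac{\|\Delta(M)\|_{L^r}}{nm}\le C\Big(\sqrt{\frac{r\bar\mu\tau}n}+\frac{\sqrt L\,Ts}{n_0}\Big). \tag{23}$$

**Step 4: extrapolation.** Let $H(\zeta)=\mathcal R(n\zeta/(LTN))$. For large $L$, this function is holomorphic and bounded by $2\kappa$ near the disc $|\zeta|\le5T$. By Lemma 4 and (A1), on $\mathcal A$,
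$$|\mathcal L\rho-1|\le C\int|\rho_z-H(\zeta_z)|\,d\nu+\frac{2\kappa s}{n_0}+\frac1m.$$
The lemma follows from (22), (23) and Minkowski's inequality. ∎
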